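\documentclass[aps,pre,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\per}{\mathop{\rm per}}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}

\begin{document}

\title{Breakdown of Duality in the Centred Traveling Salesman}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
At fixed temperature the free energy of the centred Traveling Salesman Problem (TSP) on $N$ random cities obeys a duality $\alpha\leftrightarrow1-\alpha$. We follow the problem rigorously to temperatures that vanish with $N$, and to the optimal tour. The duality holds if and only if $\beta\ll\sqrt{N/\log N}$, and we determine the scaling function for its breakdown. At zero temperature the transition is first order, lies at $\alpha=1/2$, and has a window of width $N^{-1/2}$. The correction to the extensive cost is of order $\sqrt N$ on one side and $\sqrt{N\log N}$ on the other, and we identify the coefficients.
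\end{abstract}

\maketitle

\section{Introduction}

Lipowski and Lipowska~\cite{lipo} introduced a version of the geometric TSP that charges a tour both for its length and for its distance from a fixed centre. In the notation of Lancaster~\cite{lanc}, the cost is
\begin{equation}
H=(1-\alpha)H_L+\alpha H_C,\qquad
H_L=\sum_i|r_{\sigma(i)}-r_i|,\qquad
H_C=\sum_i|r_{\sigma(i)}+r_i| ,
\end{equation}
where $0\le\alpha\le1$ and the cyclic permutation $\sigma$ gives the successor of each city. The cities $r_1,\dots,r_N$ are independent and uniform in $Q=[-\frac12,\frac12]^2$, and $\E$ denotes the average over them. The free energy is $F=-\beta^{-1}\log\sum_\sigma e^{-\beta H}$.

Simulated annealing~\cite{lipo} indicated a transition near $\alpha=1/2$. It suggested $H_L\sim\sqrt N$, $H_C\sim N$ in the L-phase at small $\alpha$, and the reverse in the C-phase. Lancaster~\cite{lanc} applied the continuum method of~\cite{dlm}, which takes $N\to\infty$ at fixed $\beta$. He found a crossover that sharpens on cooling, together with a duality $F(\alpha)=F(1-\alpha)$. That method does not reach the optimal tours, and the fate of the duality at lower temperatures was left open.

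We know of no later treatment of this model, but there has been much progress on a related one. The cheapest matching of two random sets of $N$ points in the square has length of order $\sqrt{N\log N}$~\cite{akt}. For squared distances the coefficient follows from a Poisson equation~\cite{clps}, and carries over to the bipartite TSP~\cite{btsp}. Recently Armegioiu, Goldman, Grotto and Trevisan~\cite{aggt} obtained the coefficient for every power cost on the torus, through a martingale problem in which the logarithm of the wavenumber acts as time. Huang, Wang, Wu and Meng~\cite{hwwm} treated the linear cost between one sample and the uniform measure on the square. All these results concern zero temperature.

The aim of this paper is to settle the duality at every temperature. We prove that for fixed $\alpha>1/2$ and any sequence $\beta=\beta_N$,
\begin{equation}
\frac{\beta}{N}\,\E\,[F(\alpha)-F(1-\alpha)]=\Psi(b)+o(1+b),
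\qquad b=\alpha\beta\sqrt{\frac{\log N}{2\pi N}} .
\label{main}
\end{equation}
The function $\Psi$, defined in (\ref{Psi}), is positive for $b>0$ and crosses over from $b^2/6$ to $\kappa b$, where $\kappa$ is the matching constant of~\cite{aggt}. Thus the duality holds precisely when $\beta\ll\sqrt{N/\log N}$. The reason is that a tour in the C-phase must match the cities to their own inverted images. This requires a mean displacement of order $\sqrt{\log N/N}$ per link, and $b$ compares it with the thermal scale $1/\alpha\beta$.

We also obtain each free energy separately for $1\ll\beta\ll\sqrt N$ (Theorem 1), and the optimal cost on both sides of the transition and at its centre (Theorem 2). The martingale problem and the constant $\kappa$ are due to~\cite{aggt}. What is new is the passage to finite temperature, with its scaling function, and the treatment of the transition, where the matching is screened beyond a distance $\alpha-1/2$.

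\section{Formalism}

Limits are taken as $N\to\infty$, and $C,c$ are positive constants independent of $N$. Write
\[
\delta=\alpha-\tfrac12,\qquad a=\tfrac12+|\delta|,\qquad m=\tfrac12-|\delta| ,
\]
and set $x_i=r_i$ if $\delta\le0$ and $x_i=-r_i$ if $\delta>0$. The link from $r_i$ to $r_j$ costs $m(|r_i|+|r_j|)+d(x_i,r_j)$, where
\[
d(x,y)=a|x-y|-m\,(|x|+|y|-|x+y|).
\]
All dependence on the tour is therefore in the excess
\[
\tilde H=H-2m\sum_i|r_i|=\sum_i d(x_i,r_{\sigma(i)}),
\]
and we likewise put $\tilde F=F-2m\sum_i|r_i|$. The function $d$ is the same for $\alpha$ and $1-\alpha$, and is $2$-Lipschitz in each argument. The triangle inequality and $(|x|+|y|)^2\le|x+y|^2+|x-y|^2$ give
\begin{equation}
2|\delta|\,|x-y|\le d(x,y)\le a|x-y|,\qquad
d(x,y)\ge a|x-y|\left(1-\frac{|x-y|}{|x|+|y|}\right).
\label{d}
\end{equation}

The first step is to remove the constraint that $\sigma$ be a single cycle. Patching cycles is a familiar device at zero temperature~\cite{karp,btsp}, and Barvinok~\cite{barv} has compared sums over tours with permanents for dense matrices. We need a version in which the entries may be very small. Let $K_{ij}=e^{-\beta d(x_i,r_j)}$, and let $\tilde H_0$ and $\tilde H_{\rm as}$ be the minima of $\tilde H$ over tours and over all permutations.

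\head{Lemma 1.} {\it For all cities and all $\alpha,\beta$,}
\[
N^{-1}e^{-C\beta\sqrt N}\per K\le e^{-\beta\tilde F}\le\per K,
\qquad \tilde H_{\rm as}\le\tilde H_0\le\tilde H_{\rm as}+C\sqrt N .
\]

\head{Proof.} Any $n$ points of $Q$ lie on a closed path of length at most $C\sqrt n$, obtained by sweeping strips of width $n^{-1/2}$. Label the cities in order along such a path. Given a permutation $\sigma$, let $s_1<\dots<s_n$ be the smallest labels in its cycles. Put $\sigma'(s_l)=\sigma(s_{l+1})$, with $s_{n+1}=s_1$, and $\sigma'=\sigma$ elsewhere. Then $\sigma'$ is a tour, and its cost exceeds that of $\sigma$ by at most $2\sum_l|r_{s_l}-r_{s_{l+1}}|\le C\sqrt N$.

Read $\sigma'$ starting from $\sigma(s_1)$. The $s_l$ are exactly the labels smaller than all later ones, as in Foata's correspondence~\cite{stanley}. Hence $\sigma'$ and a starting point determine $\sigma$, and the map is at most $N$ to one. The remaining inequalities hold because every tour is a permutation. $\square$

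\medskip
We now define the scaling function. Following~\cite{aggt}, let $W$ be white noise on $[0,1]\times[0,\pi)$ with intensity $dt\,d\theta/\pi$, filtered by $t$, and let $e_\theta=(\cos\theta,\sin\theta)$. Denote by $\cal G$ the space of random vectors
\[
P=\int_0^1\!\!\int_0^\pi g(t,\theta)\,e_\theta\,W(dt,d\theta)
\]
with $g$ scalar, predictable and square integrable. Let $J$ be the element with $g=1$, so that $\E|J|^2=1$, and let $P^\perp$ be $P$ rotated by a right angle. By martingale representation, every square integrable vector function of $W$ is an orthogonal sum $y+P_1+P_2^\perp$, with $y$ constant and $P_1,P_2\in\cal G$.

For an even, convex, Lipschitz function $f$ with Legendre transform $f^*$, it follows that
\begin{equation}
\inf_{P\in\cal G}\E f(bJ+P^\perp)=\sup_{P\in\cal G}\E\,[\,bP\cdot J-f^*(P)].
\label{fenchel}
\end{equation}
Indeed, Fenchel duality in $L^2$ gives the supremum over all $Y=y+P$. The candidate $-Y(-W)$ has the same value and the opposite constant, so by concavity we may average the two and take $y=0$.

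The thermal distribution of a rescaled link will be $e^{-|z|}/2\pi$. Its cumulant function is
\[
\Lambda(p)=\log\int e^{-|z|+p\cdot z}\frac{dz}{2\pi}=-\frac32\log(1-|p|^2)\qquad(|p|<1),
\]
with $\Lambda=\infty$ elsewhere. The Legendre transform of $\Lambda$ is
\[
I(w)=\frac32\left[\varpi-1-\log\frac{1+\varpi}2\right],\qquad \varpi=\sqrt{1+4|w|^2/9}.
\]
Using (\ref{fenchel}), we define
\begin{align}
\Psi(b)&=\inf_{P\in\cal G}\E\,I(bJ+P^\perp)=\sup_{P\in\cal G}\E\,[\,bP\cdot J-\Lambda(P)],\label{Psi}\\
\kappa&=\inf_{P\in\cal G}\E|J+P^\perp|=\sup_{P\in{\cal G},\,|P|\le1}\E\,[P\cdot J].\label{kappa}
\end{align}
The problem in~\cite{aggt} also allows a second noise and an additive constant. These are removed by conditioning on $W$ and by the symmetry just used. So $\kappa$ is their $\kappa_1$, for which they report the numerical value $0.8523$.

By the second form in (\ref{Psi}), $\Psi$ is convex. Since $I(w)\le\min(|w|^2/6,|w|)$, we have $0\le\Psi(b)\le\min(b^2/6,\kappa b)$. Both upper bounds are asymptotically sharp:
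\begin{equation}
\Psi(b)\sim b^2/6\quad(b\to0),\qquad \Psi(b)\sim\kappa b\quad(b\to\infty).
\label{asym}
\end{equation}
For large $b$, insert into (\ref{Psi}) a near maximiser of (\ref{kappa}) multiplied by a constant just below one. For small $b$, let $\tau\le1$ be the time at which the martingale defining $J$ leaves the disc of radius $M$, and take $g=b/3$ up to time $\tau$ and $g=0$ afterwards. This gives $\Psi(b)\ge b^2\,\E\tau/6-O(b^4M^4)$, and $\E\tau\to1$ as $M\to\infty$. By convexity $\Psi(b)>0$ for all $b>0$, and so $\kappa>0$.

\section{Density Fluctuations}

In this section $\delta>0$ may depend on $N$, subject to $A=\delta\sqrt N\to\infty$. Set $\ell=\pi^{-1}\log A$. The mismatch between the cities and their images is the signed measure
\[
\zeta(\phi)=\frac1{\sqrt{N\ell}}\sum_i[\phi(r_i)-\phi(-r_i)].
\]
For a fixed constant $C_0$, let $\cal L$ be the set of $1$-Lipschitz functions on $Q$ with $|\phi|\le C_0\delta$. For a sequence of random fields $v$ on the plane, define
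\[
\omega(v)=\limsup_N\ \sup_{|y|\le\ell/\sqrt N}\E\int_Q|v(x+y)-v(x)|\,dx .
\]
The two forms of (\ref{Psi}) are realised by a flux and by a potential.

\head{Lemma 2.} {\it For $P$ in a dense subset of $\cal G$ containing $0$, there are random vector fields $v$ with $\omega(v)=0$ such that, for every Lipschitz $f$,}
\[
\E\sup_{\phi\in\cal L}\Big|\zeta(\phi)-\int_Qv\cdot\nabla\phi\Big|\to0,\qquad
\E\int_Qf(v)\to\E f(J+P^\perp).
\]
{\it In particular $\limsup\E\sup_{\cal L}|\zeta|\le\kappa$.}

\head{Lemma 3.} {\it Let $0<\eta<1/3$, $\epsilon>0$, and $P\in\cal G$ with $|P|\le1-3\eta$. For large $N$ there are random $(1-\eta)$-Lipschitz functions $\phi$ on the plane such that}
\begin{equation}
a|\phi(x)-\phi(y)|\le(1-\eta/2)\,d(x,y)\quad\mbox{\it for all }x,y,
\label{adm}
\end{equation}
\[
\liminf\E\zeta(\phi)\ge\E[P\cdot J]-\epsilon,\qquad
\limsup\E\int_Q\Lambda(\nabla\phi)\le\E\Lambda(P)+\epsilon,\qquad
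\omega(\nabla\phi)\le\epsilon .
\]

Both lemmas rest on one construction. It uses the scale by scale idea of~\cite{aggt}, but works directly with the cities, in the whole plane, and with wavenumbers between $1/\delta$ and $\sqrt N$.

\head{Single bands.} Put $k_t=A^t/\delta$. Let $\chi$ be smooth and radial, equal to $1$ for $|k|\le1$ and $0$ for $|k|\ge2$. A band is a triple $\nu=(s,t,g)$, with $0\le s<t\le1$ and $g(\theta)$ smooth and $\pi$-periodic. Define
\[
\hat G_\nu(k)=g(\arg k)\frac{\chi(k/k_t)-\chi(k/k_s)}{|k|^2},\qquad
\psi_\nu=G_\nu*\zeta,\qquad
X_\nu=\int_s^t\!\!\int_0^\pi g\,e_\theta\,dW .
\]
Then $G_\nu(x)=\int_{k_s}^{k_t}\Gamma(ux)\,du/u$ for a fixed real Schwartz function $\Gamma$. Hence $|\nabla G_\nu(x)|\le C|x|^{-1}(1+|x|)^{-2}$, and for $q=2,4$,
\[
\|G_\nu\|_q\le Ck_s^{-2/q},\qquad \|\nabla G_\nu\|_4\le Ck_t^{1/2},\qquad \|\nabla^2G_\nu\|_q\le Ck_t^{2-2/q}.
\]
Plancherel's identity gives
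\begin{equation}
\frac2\ell\int\nabla G_\nu\otimes\nabla G_{\nu'}
=\big|(s,t)\cap(s',t')\big|\int_0^\pi gg'\,e_\theta\otimes e_\theta\frac{d\theta}\pi+O(1/\ell),
\label{cov}
\end{equation}
and the leading term is $\E[X_\nu\otimes X_{\nu'}]$.

For any kernel $G$, the variable $G*\zeta(x)$ is a sum of $N$ independent centred terms. Its fourth moment is therefore at most $C\ell^{-2}(\|G\|_2^4+N^{-1}\|G\|_4^4)$. Since $k_t^2\le N$, uniformly in $x$,
\begin{equation}
\E|\psi_\nu|^4\le Ck_s^{-4},\qquad \E|\nabla\psi_\nu|^4\le C,\qquad \E|\nabla^2\psi_\nu|^4\le Ck_t^4 .
\label{mom}
\end{equation}
The covariance of $\nabla\psi_\nu(x)$ and $\nabla\psi_{\nu'}(x)$ equals
\[
\frac2\ell\int_Q\nabla G_\nu(x-r)\otimes[\nabla G_{\nu'}(x-r)-\nabla G_{\nu'}(x+r)]\,dr .
\]
By the pointwise bound on $\nabla G_\nu$, this differs from (\ref{cov}) by $O(1/\ell)$ for fixed $x\ne0$ in the interior of $Q$, and it is $O(1/\ell)$ for $x\notin Q$. The fourth moments of the $N$ summands add up to $O(\ell^{-2})$. Lyapunov's theorem now shows that, for almost every $x\in Q$, any finite family of the $\nabla\psi_\nu(x)$ converges in law to the corresponding $X_\nu$.

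\head{Combining bands.} Call $P\in\cal G$ simple if it is a finite sum $\sum f_\nu X_\nu$ over bands with $0<s_\nu<t_\nu<1$, where $f_\nu$ is a smooth bounded function, with bounded gradient, of finitely many $X_{\nu'}$ having $t_{\nu'}<s_\nu$. Simple elements are dense in $\cal G$. This is because elementary predictable integrands are dense, and the $X_{\nu'}$ generate the filtration.

For simple $P$, replace each argument $X_{\nu'}$ by $\nabla\psi_{\nu'}(x)$ and put
\[
\Theta=\sum f_\nu\psi_\nu,\qquad p=\sum f_\nu\nabla\psi_\nu,\qquad j=\nabla\psi_{(0,1,1)} .
\]
Let $s_*=\min s_\nu>0$ and $t^*=\max t_\nu<1$. By (\ref{mom}) and the Cauchy--Schwarz inequality, uniformly in $x$,
\begin{equation}
\E|\nabla\Theta-p|^2\le C\max A^{2(t_{\nu'}-s_\nu)}\to0,\qquad
\E|\nabla p|^2\le Ck_{t^*}^2,\qquad
\E|\Theta|^2\le C\delta^2A^{-2s_*}.
\label{theta}
\end{equation}
Consequently $(j,\nabla\Theta)$ converges in law to $(J,P)$ at almost every point of $Q$, with uniformly integrable squares. It converges to zero in mean square outside $Q$. Its second moments are bounded uniformly in $x$, so these limits may be integrated over bounded sets.

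We have $\omega(\nabla\Theta)=0$, because $k_{t^*}\ell/\sqrt N=\ell A^{t^*-1}\to0$. Splitting the band of $j$ at $t<1$ and using (\ref{cov}) on the upper part gives $\omega(j)\le C\sqrt{1-t}$. Hence $\omega(j)=0$ as well.

\head{Proof of Lemma 2.} Take $P$ simple and $v=j+(\nabla\Theta)^\perp$. Only the statement about $\zeta$ remains to be shown. Extend $\phi\in\cal L$ to the plane, with the same bounds and with support in a fixed disc $B$. Let $\chi_t$ be the kernel with Fourier transform $\chi(k/k_t)$. Since $(\nabla\Theta)^\perp$ has no divergence,
\[
\int_Bv\cdot\nabla\phi=\zeta(\phi*\chi_1)-\zeta(\phi*\chi_0).
\]
The first term is within $C/\sqrt\ell$ of $\zeta(\phi)$, because $|\phi*\chi_1-\phi|\le C/\sqrt N$ and $\zeta$ has total variation at most $2\sqrt{N/\ell}$. The second is bounded by $C_0\delta\int_B|\chi_0*\zeta|$, whose mean is at most $C\delta\|\chi_0\|_2/\sqrt\ell\le C/\sqrt\ell$. Finally, $\E\int_{B\setminus Q}|v|\to0$. $\square$

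\head{Proof of Lemma 3.} Choose a simple $P'$ within $\epsilon'$ of $P$ in $L^2$, and construct $\Theta$ from it. We reduce the slope of $\Theta$ by a Lipschitz truncation, a tool also used in~\cite{aggt,hwwm} (see~\cite{muller}).

Let $\xi=(|\nabla\Theta|-1+3\eta)_+$ on $|x|\le2$ and $\xi=0$ elsewhere, so that $\limsup\E\int\xi\le\epsilon'$. Let $\xi^*$ be its Hardy--Littlewood maximal function. For $x,y\in Q$, integrate $\nabla\Theta$ along the broken line $x,z,y$, and average over $z$ in the disc of radius $\eta|x-y|/2$ about the midpoint. This gives
\[
|\Theta(x)-\Theta(y)|\le|x-y|\left[(1-3\eta)(1+\eta)+4\eta^{-2}(\xi^*(x)+\xi^*(y))\right].
\]
Thus $\Theta$ is $(1-3\eta/2)$-Lipschitz on the part of $Q$ where $\xi^*\le\eta^3/16$. By the maximal inequality, the rest of $Q$ has area at most $C\eta^{-3}\int\xi$.

Extend $\Theta$ from this good set to the plane with the same Lipschitz constant, and clip it at $\pm\delta/\ell$. Then multiply by a fixed smooth cutoff, with values in $[0,1]$, that vanishes for $|x|\le R$ and equals one for $|x|\ge2R$, where $R^2=\epsilon'$. The result $\phi$ is $(1-\eta)$-Lipschitz for large $N$. By (\ref{theta}), it agrees with $\Theta$ on $Q$ outside a set of mean area at most $C\eta^{-3}\epsilon'+o(1)$.

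Let $\Pi$ be the projection onto the disc of radius $1-\eta$. Almost everywhere on the set of agreement, $\nabla\phi=\Pi\nabla\Theta$. Therefore
\[
\limsup\E\int_Q|\nabla\phi-\Pi\nabla\Theta|^2\le C\eta^{-3}\epsilon',\qquad \E|\Pi P'-P|^2\le\epsilon'^2 .
\]
Lemma 2 with $P=0$ gives $\E\zeta(\phi)=\E\int_Qj\cdot\nabla\phi+o(1)$, and $\Lambda$ is Lipschitz on the range of $\Pi$. The three limiting statements follow on taking $\epsilon'$ small.

It remains to check (\ref{adm}). If $|x-y|\ge\eta R/2$, its left side is at most $2\delta/\ell$, while $d\ge\delta\eta R$ by (\ref{d}). If $|x-y|<\eta R/2$ and $|x|+|y|\ge R$, then $d\ge(1-\eta/2)a|x-y|$, which suffices. In the remaining case $\phi(x)=\phi(y)=0$. $\square$

\section{Scaled Temperature}

We now let the temperature fall with $N$.

\head{Theorem 1.} {\it Fix $\alpha\ne1/2$ and let $1\ll\beta\ll\sqrt N$. Put $\lambda=a\beta$ and $b=\lambda\sqrt{\log N/2\pi N}$. Then}
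\begin{equation}
\frac\beta N\,\E\tilde F=-\log\frac{2\pi N}{e\lambda^2}+
\begin{cases}
o(1),&\alpha<1/2,\\
\Psi(b)+o(1+b),&\alpha>1/2 .
\end{cases}
\label{thm1}
\end{equation}

The logarithm agrees with the saddle point of~\cite{lanc}, apart from a constant from Stirling's formula that is omitted there. The term $\Psi$ is absent from the continuum equations, which involve only the mean density. Moving one city changes $\tilde F$ by a bounded amount, so its variance is $O(N)$ by the Efron--Stein inequality. Hence (\ref{thm1}) also holds in probability without the average.

\head{Proof.} Set $\Phi=\beta\tilde F/N+\log(2\pi N/e\lambda^2)$. Passing to subsequences, we may assume $b\to b_\infty\in[0,\infty]$. For $\delta>0$ we have $\ell\sim\log N/2\pi$, so we may redefine $b=\lambda\sqrt{\ell/N}$. Then
\[
\frac\lambda N\sum_i[\phi(r_i)-\phi(x_i)]=b\,\zeta(\phi).
\]
For $\delta<0$ the left side vanishes, and $b\,\zeta(\phi)$ is to be read as zero below.

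Divide $Q$ into square cells of side $h$, with $N^{-1/2}\ll h\ll1/\lambda$. If cell $k$ contains $N_k$ cities, let $\rho=N_k/Nh^2$ on that cell, and let $\rho=0$ outside $Q$. Define $\rho'$ in the same way from the $x_i$. On $Q$, both $\E(\rho-1)^2$ and $\E(\rho'-1)^2$ are at most $1/Nh^2\to0$.

Let $\phi$ be any $1$-Lipschitz function, which may depend on the cities, and let $d'$ be either $d$ or $a|x-y|$. Define
\[
D(x,z)=\lambda[\phi(x+z/\lambda)-\phi(x)],\qquad
S(x)=\int\rho(x+z/\lambda)\,e^{-\beta d'(x,x+z/\lambda)+D(x,z)}\frac{dz}{2\pi}.
\]
Moving a point within its cell changes the exponent by $O(\lambda h)$, so
\begin{equation}
\frac1N\sum_i\log\sum_je^{-\beta d'(x_i,r_j)+\lambda\phi(r_j)-\lambda\phi(x_i)}
=\log\frac{2\pi N}{\lambda^2}+\int_Q\rho'\log S+O(\lambda h).
\label{rows}
\end{equation}

\head{Lower bound.} Let $L$ be a positive matrix whose columns are equal within each cell. Expand $\prod_i\sum_jL_{ij}$ as a sum over maps from rows to columns, and keep the maps that send exactly $N_k$ rows to each cell $k$. Each such allocation of rows to cells arises from $\prod N_k^{N_k}$ maps and from $\prod N_k!$ permutations. Therefore
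\[
\per L\le\prod_k\frac{N_k!}{N_k^{N_k}}\prod_i\sum_jL_{ij}\le e^{-N+o(N)}\prod_i\sum_jL_{ij},
\]
since Stirling's formula leaves an error of at most $\sum_k(1+\sqrt{N_k})\le h^{-2}+\sqrt N/h$.

The matrix $K_{ij}e^{\lambda\phi(r_j)-\lambda\phi(x_i)}$ has this form up to a factor $e^{O(\lambda h)}$ in each entry, and its permanent is $e^{Nb\zeta(\phi)}\per K$. Lemma 1 and (\ref{rows}), with $d'=d$, give
\begin{equation}
\Phi\ge b\,\zeta(\phi)-\int_Q\rho'\log S-o(1).
\label{low}
\end{equation}

If $\delta>0$ and $b_\infty>0$, take $\phi$ from Lemma 3. Otherwise take $\phi=0$. We compare the exponent $U=-\beta d+D$ with $U_0=-|z|+z\cdot\nabla\phi(x)$. By (\ref{d}) and (\ref{adm}), both are at most $-c|z|$, with $c$ depending only on $\eta$ and $\delta$. Hence $S\le e^{\Lambda(\nabla\phi)}+\Delta$, where
\[
\Delta(x)=\int\Big[(\rho(x+z/\lambda)-1)_++\min(1,|U-U_0|)\Big]e^{-c|z|}\,dz .
\]
Since $\Lambda\ge0$, it follows that $\log S\le\Lambda(\nabla\phi)+\Delta$. The right side is bounded in mean square, so when it is inserted in (\ref{low}) we may replace $\rho'$ by one.

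By (\ref{d}), for almost all $x$ and $z$,
\[
|U-U_0|\le\frac{|z|^2}{\lambda|x|}+|z|\int_0^1|\nabla\phi(x+sz/\lambda)-\nabla\phi(x)|\,ds .
\]
When $b_\infty>0$, every fixed $z$ satisfies $|z|/\lambda\le\ell/\sqrt N$ for large $N$. The bound on $\omega(\nabla\phi)$ then gives $\limsup\E\int_Q\Delta\le C\epsilon$, with $C$ independent of $\epsilon$. For $\phi=0$ this limit is zero.

Letting $\epsilon\to0$, we find for $\delta>0$ and $0<b_\infty<\infty$ that
\[
\liminf\E\Phi\ge\E[b_\infty P\cdot J-\Lambda(P)].
\]
For $b_\infty=\infty$ we find $\liminf\E\Phi/b\ge\E[P\cdot J]$, and in the cases with $\phi=0$ we find $\liminf\E\Phi\ge0$. Any competitor in (\ref{Psi}) or (\ref{kappa}) is allowed here after multiplication by $1-3\eta$, which does not increase $\Lambda$. Letting $\eta\to0$ and using (\ref{asym}) proves the lower bound in (\ref{thm1}).

\head{Upper bound.} We use matrix scaling, as in~\cite{lsw}. Sinkhorn's theorem~\cite{sink} states that a positive square matrix can be made doubly stochastic by rescaling its rows and columns. The theorem of Egorychev and Falikman~\cite{ef} states that a doubly stochastic matrix has permanent at least $N!/N^N\ge e^{-N}$.

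By (\ref{d}), $K_{ij}\ge e^{-\lambda|x_i-r_j|}$. Choose $u_i,u'_j$ so that $e^{-\lambda|x_i-r_j|+u_i+u'_j}$ is doubly stochastic. Then $\log\per K\ge-N-\sum u_i-\sum u'_j$. Define
\[
\phi(y)=-\lambda^{-1}\log\sum_ie^{-\lambda|x_i-y|+u_i}.
\]
This function is $1$-Lipschitz, and the column sums give $u'_j=\lambda\phi(r_j)$. Shifting a constant between $u$ and $u'$ makes $\phi(0)=0$, so for $\delta>0$ it belongs to $\cal L$ with $C_0=1/\delta$. The row sums give $u_i=-\log\sum_je^{-\lambda|x_i-r_j|+\lambda\phi(r_j)}$. Lemma 1 and (\ref{rows}), now with $d'=a|x-y|$, yield
\begin{equation}
\Phi\le b\,\zeta(\phi)-\int_Q\rho'\log S+o(1).
\label{up}
\end{equation}

We next remove $\rho$ and $\rho'$. The exponent in $S$ is at least $-2|z|$. For $1\le T\le2\lambda$, the cells lying within distance $T/\lambda$ of $x\in Q$ have total area at least $cT^2/\lambda^2$. By Chernoff's bound they contain at least half their mean number of cities, except with probability $e^{-cT^2}$, and then $S(x)\ge ce^{-2T}$. For $T=2\lambda$ this lower bound always holds. So the negative part of $\log S$ is bounded in mean square.

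Now fix $T$ and set
\[
S_T(x)=\int_{|z|\le T}e^{-|z|+D(x,z)}\frac{dz}{2\pi},
\]
which lies between two positive constants. We have $S\ge S_T-\int_{|z|\le T}|\rho(x+z/\lambda)-1|\,dz$, and the last term tends to zero in mean on $Q$. Thus $(\log S_T-\log S)_+$ tends to zero in measure and is bounded in mean square. It follows that
\begin{equation}
\E\int_Q\rho'\log S\ge\E\int_Q\log S_T-o(1).
\label{ST}
\end{equation}

Fix $M$ and $\epsilon$. For $|w|\le M$, let $q_w$ be the probability density proportional to $e^{-|z|+z\cdot\nabla I(w)}$ on $|z|\le T$. Choose $T$ so large that, for all such $w$, the mean of $q_w$ is within $\epsilon$ of $w$, and its entropy relative to $e^{-|z|}/2\pi$ is within $\epsilon$ of $I(w)$. For any field $w(x)$ bounded by $M$, Jensen's inequality gives
\begin{equation}
\log S_T(x)\ge\int_0^1\!ds\int q_{w(x)}(z)\,z\cdot\nabla\phi(x+sz/\lambda)\,dz-I(w(x))-\epsilon .
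\label{jensen}
\end{equation}

Suppose that $\delta>0$ and $0<b_\infty<\infty$. Take $v$ from Lemma 2, and let $w(x)$ be the projection of $b_\infty v(x)$ onto the disc of radius $M$. Integrate (\ref{jensen}) over $Q$ and shift $x$ by $sz/\lambda$. Since $q_w$ is Lipschitz in $w$, $\omega(w)=0$ and $|\nabla\phi|\le1$, we obtain
\[
\E\int_Q\log S_T\ge\E\int_Q[\,w\cdot\nabla\phi-I(w)]-2\epsilon-o(1).
\]
Combining this with (\ref{up}), (\ref{ST}) and Lemma 2,
\[
\limsup\E\Phi\le\lim\E\int_Q\big[\,|b_\infty v-w|+I(w)\big]+2\epsilon .
\]
As $\epsilon\to0$ and $M\to\infty$, the right side tends to $\E\,I(b_\infty(J+P^\perp))$. The infimum of this over simple $P$ is $\Psi(b_\infty)$.

In all other cases take $w=0$, for which the shift leaves only a vanishing boundary term. This gives $\E\Phi\le b\,\E\sup_{\cal L}\zeta+o(1)$, with the first term absent if $\delta<0$. Lemma 2 and (\ref{asym}) complete the proof. $\square$

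\section{Low Temperature Limit}

The same tools reach the optimal tour, and here $\alpha$ may approach $1/2$ as $N$ grows. We use the theorem of Beardwood, Halton and Hammersley~\cite{bhh}: the shortest ordinary tour of $N$ uniform points in a rectangle of area $\Omega$ has mean length asymptotic to $\gamma\sqrt{\Omega N}$, for a constant $\gamma>0$.

\head{Theorem 2.} {\it For any sequence $\delta=\delta_N$ in $[-\frac12,\frac12]$, the optimal cost is $2m\sum_i|r_i|+\tilde H_0$, where}
\begin{equation}
\E\tilde H_0\sim
\begin{cases}
a\gamma\sqrt N,&\delta\sqrt N\to-\infty,\\[2pt]
\gamma\sqrt{N/8},&\delta\sqrt N\to0,\\[2pt]
a\kappa\sqrt{N\log(N\delta^2)/2\pi},&\delta\sqrt N\to+\infty .
\end{cases}
\label{thm2}
\end{equation}

\head{Proof.} We begin with the third case, where the claim is $\E\tilde H_0\sim a\kappa\sqrt{N\ell}$. Summing (\ref{adm}) along any tour gives $\tilde H\ge a\sqrt{N\ell}\,\zeta(\phi)$. Lemma 3 and (\ref{kappa}) then give the lower bound.

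For the upper bound, consider the metric $d_0(x,y)=\min(a|x-y|,3\delta)$. Take an optimal permutation matrix for the symmetric costs $d_0(-r_i,r_j)$, and average it with its transpose. Move every entry $(i,j)$ with $a|r_i+r_j|>3\delta$ to the diagonal position $(i,i)$. By symmetry the matrix remains doubly stochastic. Its cost under $d$ is at most the original cost under $d_0$, because $d\le a|x-y|$ and $d(-r_i,r_i)=4\delta|r_i|\le3\delta$.

By Birkhoff's theorem, $\tilde H_{\rm as}$ is therefore at most the optimal cost under $d_0$. By Kantorovich--Rubinstein duality, that cost is at most $a\sqrt{N\ell}\sup_{\cal L}\zeta$, with $C_0=3$. Lemmas 1 and 2 now give the upper bound.

In the first case the upper bound follows from $d\le a|x-y|$, which also shows that $\tilde H_0\le C\sqrt N$. For the lower bound, fix $0<\epsilon<R$. Call a link of the optimal tour bad if it is longer than $\epsilon$, or has an end within $R$ of the horizontal axis. By (\ref{d}) there are at most $C\sqrt N/(|\delta|\epsilon)=o(N)$ long links. So the number $n$ of bad links has mean at most $4RN+o(N)$. Each good link satisfies $d\ge a(1-\epsilon/R)|x-y|$.

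Replace the bad links by a closed path of length at most $C\sqrt n$ through their ends, and pair the vertices of odd degree along that path. The resulting graph is connected and Eulerian, and shortcutting an Euler circuit gives an ordinary tour. Hence
\[
\gamma\sqrt N\,(1+o(1))\le\frac{\E\tilde H_0}{a(1-\epsilon/R)}+C\sqrt{RN}.
\]
Letting $\epsilon\to0$ and then $R\to0$ proves the first case.

In the second case the excess of every tour is within $C|\delta|N=o(\sqrt N)$ of its value at $\delta=0$, so we may set $\delta=0$. Then $2d(x,y)=|x-y|+|x+y|-|x|-|y|$ is even in each argument. Invert the cities in the lower half of $Q$, so that all are uniform in a rectangle of area $1/2$. The function $d$ is continuous, and positive unless $x=\pm y$. It is thus bounded below on links that are longer than $\epsilon$ and have both ends at least $R$ above the axis. There are only $O(\sqrt N)$ such links, and the preceding argument gives $\E\tilde H_0\sim\frac12\gamma\sqrt{N/2}$. $\square$

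\medskip
Theorem 2 determines the nature of the transition. By (\ref{d}), $2|\delta|H_L\le\tilde H$ for $\delta<0$ and $2\delta H_C\le\tilde H$ for $\delta>0$. Also $0\le2\sum|r_i|-H_L\le H_C$. For the optimal tour, therefore,
\begin{equation}
\frac1N\,\E H_L\to
\begin{cases}
0,&\delta\sqrt N\to-\infty,\\
2\int_Q|x|\,dx=\big(\sqrt2+\log(1+\sqrt2)\big)/3,&\delta\sqrt N\to+\infty .
\end{cases}
\end{equation}
The jump is complete once $|\delta|\gg N^{-1/2}$, while the excess keeps its critical value for $|\delta|\ll N^{-1/2}$. In this sense the transition is first order with a window of width $N^{-1/2}$.

We can also isolate $H_C$. Fix $1/2<\alpha'<\alpha$ and put $Y=2\sum|r_i|-H_L\ge0$. For every tour $\tilde H_\alpha=\alpha H_C-(1-\alpha)Y$, so
\[
\tilde H_\alpha/\alpha-\tilde H_{\alpha'}/\alpha'=(1/\alpha'-1/\alpha)\,Y .
\]
For the tour that is optimal at $\alpha$, Theorem 2 bounds the mean of the left side from above by $o(\sqrt{N\log N})$. Hence $\E Y=o(\sqrt{N\log N})$, and throughout the C-phase
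\begin{equation}
\E H_C\sim\kappa\sqrt{N\log N/2\pi}.
\end{equation}
This corrects the scaling $H_C\sim\sqrt N$ proposed in~\cite{lipo}.

\head{Proof of (\ref{main}).} The term $2m\sum|r_i|$ cancels in $F(\alpha)-F(1-\alpha)$, and by passing to subsequences it is enough to treat three regimes.

Suppose first that $\beta$ is bounded. Reorder the rows of $K(\alpha)$ by the shortest matching between the $-r_i$ and the $r_i$, which leaves the permanent unchanged. By Lemma 2 this matching has mean length $O(\sqrt{N\log N})$. Since $d$ is Lipschitz, Lemma 1 gives
\[
\beta\,\E|F(\alpha)-F(1-\alpha)|\le\log N+C\beta\sqrt{N\log N}=o(N).
\]

Next let $\beta_1=\sqrt N/(\log N)^{1/4}$. If $\beta\to\infty$ with $\beta\le\beta_1$, the result is immediate from Theorem 1.

Finally, $\tilde F$ is nondecreasing in $\beta$, so for $\beta\ge\beta_1$ it lies between $\tilde F(\beta_1)$ and $\tilde H_0$. At $\beta_1$ the logarithm in (\ref{thm1}) contributes only $o(\sqrt{N\log N})$ to $\tilde F$. Theorems 1 and 2 thus show that both bounds have mean $\alpha\kappa\sqrt{N\log N/2\pi}\,(1+o(1))$ at $\alpha$, and mean $o(\sqrt{N\log N})$ at $1-\alpha$. By (\ref{asym}) this is (\ref{main}). $\square$

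\section{Conclusions}

The duality found in~\cite{lanc} extends far below fixed temperatures, but it does not reach the optimum. It fails at $\beta$ of order $\sqrt{N/\log N}$, when a link still has of order $\log N$ thermally accessible endpoints, and $\Psi$ describes the failure exactly. We have given $\Psi$ as a variational problem rather than in closed form. We have not determined the free energy to order $\sqrt N$ when $\beta$ is of order $\sqrt N$, nor the optimal excess at finite nonzero $\delta\sqrt N$.

The breakdown is an effect of quenched disorder. For even $N$, inverting every second city of a given tour preserves the distribution of the cities and exchanges $H_L$ with $H_C$. The averaged density of states is therefore exactly dual at all energies. The map changes the instance, however, and on a typical fixed instance the two phases differ by the cost of a matching.

The results also bear on the difficulty of the two phases. In the C-phase, solving an assignment problem and patching it as in Lemma 1 gives the optimal excess to relative accuracy $O(1/\sqrt{\log N})$ on typical instances. Exact solution is nevertheless as hard as the ordinary TSP. Given points $y_1,\dots,y_n$ in the first quadrant, take the $2n$ cities $\pm y_i$ at $\alpha=1$. A link between $\pm y_i$ and $\pm y_j$ costs at least $|y_i-y_j|$, with equality throughout the tour $y_1,-y_1,y_2,-y_2,\dots$, for any ordering of the points. An optimum at $\alpha=1$ thus yields a shortest tour of the $y_i$, which is NP-hard to find~\cite{papa}.

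\end{document}
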